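\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E_\theta}
\newcommand{\A}{\mathsf A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Sharp rate of convergence for the Boltzmann equation]
{Sharp rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials, with or without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

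\begin{abstract}
We study the spatially homogeneous Boltzmann equation in any dimension, for hard potentials of exponent $\gamma\in(0,2]$ and any nonzero angular function with finite momentum transfer. We prove that measure solutions converge to equilibrium in total variation like $e^{-\lambda t}$, where $\lambda$ is the linearized spectral gap. The constants are constructive and depend only on the kernel and the conserved quantities. The one exception is a cutoff kernel whose gap equals the minimum of the collision frequency. There the bound holds with a polynomial factor, and an example shows that such a loss does occur. For cutoff kernels with a logarithmic moment we also prove the exponential lower bound conjectured by Lu and Mouhot.
\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020)}: 35Q20, 76P05, 35B40.

\noindent\textbf{Keywords}: Boltzmann equation; hard potentials; grazing collisions; measure solutions; spectral gap; rate of convergence.

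\tableofcontents

\section{Introduction}

This paper concerns the speed at which a spatially homogeneous gas with hard potentials relaxes to equilibrium. Mouhot \cite{Mo} showed that the rate is the spectral gap $\lambda$ of the linearized operator, for a class of bounded angular kernels and for square integrable data (integrable data in the case of hard spheres). Later works weakened some of these assumptions. Our aim is to
\begin{itemize}
\item remove the restrictions on the kernel and on the data together, keeping the rate $\lambda$ and constructive constants;
\item isolate the only situation in which the pure rate $e^{-\lambda t}$ can fail, and exhibit a failure;
\item bound the distance to equilibrium from below by an exponential.
\end{itemize}

\subsection{The problem and its motivation}
The velocity distribution $f_t$ on $\R^N$, $N\ge2$, solves
\begin{equation}\label{eq:B}
\partial_tf=Q(f,f).
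\end{equation}
Velocities $v,v_*$ turn into
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad\sigma\in\mathbb S^{N-1},
\]
at rate $\Phi(v-v_*)b(\cos\theta)\,d\sigma$, where $\theta$ is the angle between $\sigma$ and $v-v_*$. Changing the sign of $\sigma$ only exchanges the particles, so we fold $b$ onto $0<\theta\le\pi/2$. We write $b(d\theta)=|\mathbb S^{N-2}|b(\cos\theta)\sin^{N-2}\theta\,d\theta$, and $|b|$ for the mass of this measure. If $\E$ is the mean over $\sigma$ at fixed $\theta$, then
\[
\la Q(g,f),\varphi\ra=\int b(d\theta)\iint\Phi(v-v_*)\big[\E\varphi(v')-\varphi(v)\big]\,g(dv_*)f(dv).
\]

Mass, momentum and energy are conserved. Leaving aside Dirac masses, we normalize them to be those of $M(v)=(2\pi)^{-N/2}e^{-|v|^2/2}$. The linearized equation predicts a relaxation time $1/\lambda$. We ask whether this holds for every solution, however singular, and for every weighting of the grazing collisions.

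\subsection{Assumptions on the collision kernel}
Throughout we assume:
\begin{itemize}
\item[\bf A.] $\Phi(z)=|z|^\gamma$ with $0<\gamma\le2$.
\item[\bf B.] $b$ is a nonnegative measurable function with $0<\int\theta^2\,b(d\theta)<\infty$.
\end{itemize}
Finiteness in {\bf B} is what gives $Q$ a meaning on smooth test functions. We speak of \emph{cutoff} when $|b|<\infty$. Let $\la v\ra=(1+|v|^2)^{1/2}$ and $\|g\|_k=\int\la v\ra^k\,d|g|$.

\begin{definition}
A \emph{solution} is a weakly continuous family $(f_t)_{t>0}$ of nonnegative measures, with the mass, momentum and energy of $M$, which satisfies \eqref{eq:B} against $C^2_b$ test functions and for which every $\|f_t\|_k$ is locally bounded on $(0,\infty)$.
\end{definition}

By \cite[Theorem 1.3]{LM1}, such a solution starts from every normalized measure $f_0$ as soon as $\int\theta^2(1+|\log\theta|)\,b(d\theta)<\infty$. Under cutoff it is the unique conservative solution, it is $C^1$ in total variation on $[0,\infty)$, and it is a weak limit of $L^1$ solutions with the same conserved quantities \cite[Theorem 1.5]{LM1}. Without cutoff we use neither uniqueness nor any information on how the solution was constructed.

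\subsection{Linearization}
Let $L$ be the self-adjoint operator on $L^2(M)$ associated with the closure, from polynomials, of
\[
\cE(h)=\frac14\int b(d\theta)\iint\Phi\,MM_*\,\E(h'+h'_*-h-h_*)^2\,dv\,dv_*.
\]
Thus $MLh=Q(M,Mh)+Q(Mh,M)$. Its null space $N(L)$ is spanned by $1,v_1,\dots,v_N,|v|^2$, and $\Pi$ denotes the orthogonal projection onto it. The spectral gap and the minimum of the collision frequency are
\[
\lambda=\inf_{h\perp N(L)}\frac{\cE(h)}{\|h\|^2_{L^2(M)}},\qquad\nu_0=|b|\int|v|^\gamma M\,dv\in(0,\infty].
\]
The gap is finite and $0<\lambda\le\nu_0$ (Lemma \ref{lem:gap}).

\subsection{Existing results and difficulties}
Arkeryd \cite{Ar} obtained exponential convergence in $L^1$ by a non-constructive argument. Mouhot \cite{Mo} reached the rate $\lambda$, constructively, for $\gamma\le1$ and $b$ bounded above and below, nondecreasing and convex. His method became the factorization theory of \cite{GMM}. The strongest extensions known to us are the following.
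\begin{itemize}
\item Lu and Mouhot \cite{LM2} treat measure data, with rate $\lambda$, for $N\ge3$, $\gamma\le\min(2,N-2)$, and $b$ bounded above and below.
\item Alonso, Gamba and Taskovi\'c \cite{AGT} prove exponential convergence for $b$ integrable and bounded below, and data of finite entropy.
\item Tristani \cite{Tr} treats $N=3$, $\gamma<1$ and $b(d\theta)\asymp\theta^{-1-2s}d\theta$ with $0<s<1/2$. Her result concerns smooth solutions with data of finite entropy, and rates strictly smaller than $\lambda$.
\end{itemize}
Under cutoff, \cite{LM2} also contains a lower bound of order $\exp(-Ct^{2/(2-\gamma)})$, doubly exponential when $\gamma=2$, and conjectures that an exponential lower bound holds.

Three difficulties arise under {\bf A} and {\bf B} alone.
\begin{itemize}
\item[(i)] The entropy may be infinite at all times, and without uniqueness one cannot approximate by regular solutions.
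\item[(ii)] Grazing collisions can be infinitely frequent without the power-law structure on which regularization results such as \cite{Fo} rely.
\item[(iii)] The quadratic term may lose almost two derivatives, so it cannot be treated as a source in $L^1$.
\end{itemize}

\subsection{Notation}
We write $g_t=f_t-M$ for a solution $f$, and $\nu[h]=\Phi*h$. The operator $Q_\theta$ corresponds to the single angle $\theta$, and $Q^+$ denotes a gain term. Given $\theta_0>0$ we set
\[
b_1=b\,\mathbf 1_{\theta\ge\theta_0},\qquad b_2=b-b_1,\qquad\ell=|b_1|,\qquad\eta=\int\theta^2\,b_2(d\theta),
\]
with corresponding operators $Q_1,Q_2$. We always take $\theta_0$ so small that $\eta\le\frac12\int\theta^2b(d\theta)$, and hence $\ell>0$. The space $W^{2,1}_k$ has weight $\la v\ra^k$, and $[g]=\sup_\xi|\hat g(\xi)|/\la\xi\ra^3$ is a weak norm. Constants $c,C>0$ never depend on the solution, unless stated otherwise. Differential inequalities for norms are meant in integrated form between any two times.

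\subsection{Statement of the results}

\begin{theorem}\label{th:main}
Assume {\bf A} and {\bf B}. Let $k\ge4$ be even and $\tau>0$. There are $C$ and $p\ge0$, depending only on $N,\gamma,b,k,\tau$, such that every solution satisfies, for $t\ge s\ge\tau$,
\begin{align}
\|f_t-M\|_k&\le C\,e^{-\lambda(t-s)}\|f_s-M\|_k&&\text{if }\lambda<\nu_0,\label{eq:main}\\
\|f_t-M\|_k&\le C\,(1+t-s)^p\,e^{-\lambda(t-s)}\|f_s-M\|_k&&\text{if }\lambda=\nu_0.\label{eq:main2}
\end{align}
In particular $\|f_t-M\|_2\le C(1+t)^pe^{-\lambda t}$ for all $t>0$, with $p=0$ if $\lambda<\nu_0$.
\end{theorem}

\Remarks

1. Every kernel without cutoff has $\lambda<\nu_0=\infty$. Lemma \ref{lem:gap} verifies $\lambda<\nu_0$ for many cutoff kernels, including all those of \cite{Mo}. The endpoint rate in \cite{Mo}, on which \cite{LM2} builds, rests on the same strict inequality.

2. The constants can be computed from $\lambda$, $\nu_0-\lambda$, the function $r\mapsto\int_0^r\theta^2b(d\theta)$, and the mass and $L^1$ modulus of continuity of $b$ away from $\theta=0$.

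3. Under cutoff, \eqref{eq:osgood} below and interpolation at a small time $\tau$ give an extra factor $\|f_0-M\|_0^\alpha$ in the last bound, for any $\alpha<1$. The exponent in \cite{LM2} is $1/2$.
\medskip

The distinction between the two cases is necessary.

\begin{theorem}\label{th:ex}
For $N=3$ and $\gamma=2$ there are an angular function $b$, bounded above and below, with $\lambda=\nu_0$, and a solution such that $\limsup_{t\to\infty}e^{\lambda t}\|f_t-M\|_0=\infty$.
\end{theorem}

Finally, convergence is never faster than exponential.

\begin{theorem}\label{th:low}
Assume {\bf A}, {\bf B} and $\int(1+|\log\theta|)\,b(d\theta)<\infty$. There is $C=C(N,\gamma,b)$ such that every solution satisfies
\[
\|f_t-M\|_0\ge\big(\tfrac14\|f_0-M\|_0\big)^{C(1+t)},\qquad t\ge0.
\]
\end{theorem}

\Remarks

1. This proves the conjecture of \cite{LM2} for hard spheres and for all $b\in L^q(\mathbb S^{N-1})$, $q>1$. We do not settle it for integrable $b$ without a logarithmic moment.

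2. We do not determine the best exponent $p$ in \eqref{eq:main2}.

\subsection{Method of proof}
\noindent I. Gaussian convolution commutes with collisions when $\Phi=1$ \cite{Bo}. For hard potentials, the commutator can be absorbed by the dissipation, in the spirit of \cite{DL,LBL}. This gives an approximate $H$ theorem for arbitrary measure solutions, and an $L^1$ estimate for the flow of grazing collisions.

\smallskip\noindent II. Three successive non-grazing collisions create a square integrable part of $f_t$. Iterating the gain term is an idea of \cite{Ab,LM2}. Here the gain has to survive the grazing collisions in between, which we ensure in negative Sobolev norms. Collisions with the regular part then turn weak convergence into strong convergence.

\smallskip\noindent III. Near equilibrium we split $g$ into a fast-decaying measure and a part in $L^2(M^{-1})$, following \cite{Mo,GMM}. The loss of derivatives falls only on the second part. We control it in $H^2$ by commuting $L$ with the Ornstein--Uhlenbeck operator.

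\smallskip\noindent IV. For the lower bound we continue the solution to complex times, in a region large enough to contain a copy of a half-plane. The condition on $b$ enters as in Levinson's $\log\log$ theorem \cite{Ko}.

\subsection{Plan of the paper}
Section \ref{s:Q} gathers estimates on $Q$. Sections \ref{s:moll} and \ref{s:large} carry out steps I and II. Section \ref{s:lin} studies $L$. Theorems \ref{th:main} and \ref{th:ex} are proved in Section \ref{s:trend}, and Theorem \ref{th:low} in Section \ref{s:low}.

\section{Properties of the collision operator}\label{s:Q}

\subsection{Moments}
The following is a form of Povzner's inequality.

\begin{lemma}\label{lem:mom}
Let $k\ge4$ be even and $m=\la v\ra^k$. Then
\begin{align}
\E m'-m&\le C\theta^2\la v\ra^{k-2}\la v_*\ra^k,\label{eq:pov1}\\
\E(m'+m'_*)&\le(1-c\theta^2)(m+m_*)+C\theta^2\big(\la v\ra^{k-2}\la v_*\ra^2+\la v\ra^2\la v_*\ra^{k-2}\big).\label{eq:pov2}
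\end{align}
Every solution satisfies $\|f_t\|_k\le C(1+t^{-k/\gamma})$, and $\nu[f_t]\ge c\la v\ra^\gamma$ for $t\ge1$.
\end{lemma}

\begin{proof}
We have $\la v'\ra^2=\cos^2\frac\theta2\la v\ra^2+\sin^2\frac\theta2\la v_*\ra^2+Y$, where $|Y|\le\theta|v||v_*|$ and $Y$ is symmetrically distributed under $\E$. Raise this to the power $k/2$. Odd powers of $Y$ average to zero, and each mixed term carries a factor $\theta^2$. This gives \eqref{eq:pov1} and \eqref{eq:pov2}.

Next, $c\la v\ra^\gamma-C\la v_*\ra^\gamma\le\Phi\le C(\la v\ra^\gamma+\la v_*\ra^\gamma)$, and $\|f\|_{k-2}\|f\|_{2+\gamma}\le\|f\|_2\|f\|_{k-2+\gamma}$ by H\"older's inequality. Hence $\frac d{dt}\|f\|_k\le-c\|f\|_k^{1+\gamma/k}+C\|f\|_k$, which gives the moment bound. The last claim follows from H\"older's inequality, since $\int|v-v_*|^2f(dv_*)=|v|^2+N$ and $\int|v-v_*|^4f(dv_*)\le C\la v\ra^4$.
\end{proof}

From now on we take $\tau=1$ and work at times $t\ge1$. Another $\tau$ only changes the constants. All moments are then bounded, so that
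\begin{equation}\label{eq:interp}
\|g_t\|_k\le C_k\|g_t\|_0^{1/2}\qquad\text{for every }k.
\end{equation}

\subsection{Collisions with a fixed particle}
Let $\A_\alpha\varphi(u)$ be the mean of $\varphi$ over the points of norm $|u|$ at angle $\alpha$ from $u$. By the Funk--Hecke formula, $\A_\alpha$ multiplies spherical harmonics of degree $l$ by $P_l(\cos\alpha)$, where $P_l$ is the Gegenbauer polynomial with $P_l(1)=1$. We have
\begin{equation}\label{eq:Pl}
|P_l(\cos\alpha)|\le1,\qquad1-P_l(\cos\alpha)\le C\alpha^2\,l(l+N-2).
\end{equation}
So $\A_\alpha$ is a symmetric contraction on each sphere. It commutes with the radial derivative, with the spherical Laplacian, and with multiplication or convolution by radial functions.

Put $\kappa=\cos(\theta/2)$. When $v_*=0$ we have $\E\varphi(v')=(\A_{\theta/2}\varphi)(\kappa v)$. By duality we get Carleman's representation, for $0<\theta<\pi$:
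\begin{equation}\label{eq:carl}
Q_\theta^+(\delta_0,\phi)(v)=Q^+_{\pi-\theta}(\phi,\delta_0)(v)=\kappa^{-N}(\Phi\,\A_{\theta/2}\phi)(v/\kappa).
\end{equation}
Here $(\A_{\theta/2}\phi)(v/\kappa)$ is the mean of $\phi(v+\tan\frac\theta2\,|v|e)$ over unit vectors $e\perp v$.

\begin{lemma}\label{lem:bil}
For $k\ge2$, $\theta\le\pi/2$ and any signed measure $z$,
\[
\|Q_\theta(z,\phi)\|_k\le C_k\theta^2\|z\|_{k+\gamma}\|\phi\|_{W^{2,1}_{k+4}}.
\]
The same holds, uniformly in $n$, with $\Phi$ replaced by $\Phi_n=\min(|\cdot|,n)^\gamma$.
\end{lemma}

\begin{proof}
It suffices to take $z=\delta_w$. Put $u=v-w$ and $v_s=v+s\tan\frac\theta2\,|u|e$ with $e\perp u$. For $\Phi$ and for $\Phi_n$ we have $\kappa^{-N}\Phi(u/\kappa)-\Phi(u)=O(\theta^2|u|^\gamma)$, and $e$ has mean zero. By Taylor's formula, $|Q_\theta(\delta_w,\phi)(v)|$ is at most the mean over $e$ of
\[
C\theta^2\Big(|u|^\gamma|\phi(v_1)|+|u|^{2+\gamma}\int_0^1|\nabla^2\phi(v_s)|\,ds\Big).
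\]
For fixed $s$ this is a dilated spherical mean as in \eqref{eq:carl}, with a smaller angle. We may therefore integrate in $v_s$ instead of $v$, with a bounded Jacobian. Moreover $|u|\le|v_s-w|$ and $\la v\ra\le C\la v_s\ra(1+\theta|w|)$. If $\theta|w|\le1$ we obtain $C\theta^2\la w\ra^{2+\gamma}\|\phi\|_{W^{2,1}_{k+4}}$. If $\theta|w|>1$ we bound gain and loss separately, and obtain $C\la w\ra^\gamma(\theta|w|)^k\|\phi\|_{k+\gamma}$. Both bounds suffice.
\end{proof}

\subsection{Smooth kernels}
Call a kernel \emph{smooth} if its kinetic part $\tilde\Phi$ is radial and in $C_c^\infty(\R^N\setminus\{0\})$, and its angular measure has a density in $C_c^\infty(0,\pi)$. The next lemma is a version of the regularity theorem of Lions \cite{Li}, proved through the Radon transform as in \cite{We}.

\begin{lemma}\label{lem:radon}
For a smooth kernel, let $T_wh$ be $\tilde Q^+(\delta_w,h)$ or $\tilde Q^+(h,\delta_w)$. Uniformly in $w$,
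\[
\|T_wh\|_{H^{-3/4}}\le C\|h\|_0,\qquad\|T_wh\|_{H^{1/2-a}}\le C\|h\|_{H^{-a}}\quad(\tfrac12\le a\le1).
\]
\end{lemma}

\begin{proof}
Take $w=0$. The measure $T_0\delta_v$ has a bounded density on a sphere whose radius stays in a compact subset of $(0,\infty)$. The first bound follows from the trace theorem. By \eqref{eq:carl}, in polar coordinates,
\begin{equation}\label{eq:radon}
T_0h(r\omega)=\int_{u\cdot\omega=r}\zeta(r,|u|)h(u)\,du,\qquad\zeta\in C_c^\infty((0,\infty)^2).
\end{equation}
A Fourier series in $|u|$ writes $\zeta$ as a rapidly convergent sum of products. This reduces the second bound to the Radon transform $Rh(\omega,r)$ of a function $h$ supported in a fixed ball. By the Fourier slice theorem,
\[
\int\|Rh(\omega,\cdot)\|^2_{H^{1/2-a}}\,d\omega=C\iint|\hat h(\rho\omega)|^2\la\rho\ra^{1-2a}\,d\rho\,d\omega\le C\|h\|^2_{H^{-a}}.
\]
Here we used $N\ge2$ for $|\rho|\ge1$ and the compact support for $|\rho|\le1$. Finally, on an annulus, $L^2_\omega H^{1/2-a}_r\subset H^{1/2-a}$ by duality and interpolation.
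\end{proof}

\begin{lemma}\label{lem:cpt}
For every $\delta>0$ there is $C_\delta$ such that, for $t\ge1$ and $0\le h\le M$,
\[
\|Q_1^+(h,g_t)\|_0+\|Q(g_t,M)\|_0\le\delta+C_\delta[g_t].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bil}, very small angles contribute arbitrarily little to $Q(g,M)$. By the moment bounds and $L^1$ approximation of $b$, the remaining kernels can be replaced by smooth ones with an arbitrarily small error. The loss term $M\,\tilde\Phi*g$ then has norm at most $C[g]$.

The gain terms have the form $\int T_wh\,g(dw)$, where $T_wh$ is supported in a ball of fixed radius about $w$. Let $h^\ep$ be a mollification of $h$. Since $\|h-h^\ep\|_{H^{-1/2}}\le C\ep^{1/2}$, Lemma \ref{lem:radon} lets us replace $h$ by $h^\ep$ at a cost $C\ep^{1/2}$. By \eqref{eq:radon}, the function $w\mapsto T_wh^\ep(v)$ is supported in a ball of fixed radius and has bounded derivatives of every order, uniformly in $v$. So $|\int T_wh^\ep(v)\,g(dw)|\le C_\ep[g]$. We integrate this over $|v|\le R$. The rest has mass at most $C/R$.
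\end{proof}

\section{Mollified solutions}\label{s:moll}

\subsection{A commutator estimate}
Let $G_\ep$ be the centered Gaussian density of covariance $\ep^2I$, $\ep\le1$, on $\R^N$ or on $\R^{2N}$, and put $h^\ep=G_\ep*h$. Write $x=(v,v_*)$ and $x'=(v',v'_*)$, and let $y$ be another point of $\R^{2N}$. We abbreviate
\[
G=G_\ep(x-y),\qquad G'=G_\ep(x'-y),\qquad\Phi_x=\Phi(v-v_*)=\Phi_{x'},\qquad\oint=\int b(d\theta)\int dx\;\E.
\]
The operator $\E$ is $\A_\theta$ acting on $v-v_*$. It is therefore symmetric and commutes with convolution by $G_\ep$. Consequently, if $\psi$ is smooth with derivatives of polynomial growth,
\begin{equation}\label{eq:sym}
\int b(d\theta)\,(\E-1)(G_\ep*\psi)(y)=\frac12\oint(G-G')(\psi'-\psi).
\end{equation}

\begin{lemma}\label{lem:comm}
Let $\omega(\ep)=\int\theta^2\min(1,\ep/\theta)^\gamma\,b(d\theta)$, which tends to $0$ with $\ep$. Then
\[
\Gamma:=\frac{(\Phi_y-\Phi_x)^2}{\Phi_x}\,\frac{(G-G')^2}{\max(G,G')}\qquad\text{satisfies}\qquad\oint\Gamma\le C\la y\ra^\gamma\omega(\ep).
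\]
\end{lemma}

\begin{proof}
By symmetry we may restrict to $G\ge G'$. Put $x=y+\ep z$ and $r=|v-v_*|$. Since $|x'-x|\le\theta r$, we have $1-G'/G\le C\la z\ra\min(1,\theta r/\ep)$. If $r\ge2\ep|z|$, then $|\Phi_y-\Phi_x|\le C\ep|z|r^{\gamma-1}$. As $\gamma\le2$, this gives
\[
\Gamma\le CG\la z\ra^4r^{\gamma-2}\min(\ep,\theta r)^2\le CG\la z\ra^4\theta^2\min(r,\ep/\theta)^\gamma.
\]
If $r<2\ep|z|$, then $\Phi_x,\Phi_y\le C(\ep|z|)^\gamma$, and
\[
\Gamma\le CG\la z\ra^2(\ep|z|)^{2\gamma}r^{2-\gamma}\theta^2\ep^{-2}\le CG\la z\ra^6\theta^2\ep^\gamma.
\]
In both cases $\Gamma\le CG\la z\ra^6\la y\ra^\gamma\theta^2\min(1,\ep/\theta)^\gamma$, and we integrate.
\end{proof}

Below we differentiate functionals of mollified measures. This is legitimate for fixed $\ep$. By the moment bounds, $\partial_tf^\ep$ decays faster than any power of $v$. Moreover $\log f^\ep$ has derivatives of polynomial growth, and so does $z^\ep/h^\ep$ whenever $|z|\le h$, $h\ge f$, and $h$ has bounded mass.

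\subsection{The $H$ theorem and weak convergence}

\begin{proposition}\label{prop:weak}
For every $\delta>0$ there is $T_\delta$ such that $\int_s^{s+T}[g_t]\,dt\le\delta T$ for all $s\ge1$ and $T\ge T_\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: entropy.} Let $F=f^\ep\otimes f^\ep=\int G\,(f\otimes f)(dy)$. Put $\psi=\frac12\log(F'/F)$ and $D=\oint\Phi_x(\sqrt{F'}-\sqrt F)^2$. By \eqref{eq:sym} applied to $\log F$,
\[
\frac d{dt}\int f^\ep\log f^\ep=\frac12\oint\int\Phi_y(G-G')\psi\,(f\otimes f)(dy).
\]
We also have $(\sqrt{F'}-\sqrt F)^2=\int[G(1-e^\psi)+G'(1-e^{-\psi})]\,(f\otimes f)(dy)$. With $\chi(s)=e^s-1-s$, it follows that
\[
\frac d{dt}\int f^\ep\log f^\ep+\frac D2=\frac12\oint\int\big[(\Phi_y-\Phi_x)(G-G')\psi-\Phi_xG\chi(\psi)-\Phi_xG'\chi(-\psi)\big](f\otimes f)(dy).
\]
Suppose $G\ge G'$ and set $\alpha=(\Phi_y/\Phi_x-1)(1-G'/G)\ge-1$. The bracket is at most
\[
\Phi_xG\,(\alpha\psi-\chi(\psi))\le\Phi_xG\,\big((1+\alpha)\log(1+\alpha)-\alpha\big)\le\Phi_xG\alpha^2=\Gamma.
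\]
The case $G\le G'$ is symmetric. Since $-C\le\int f^\ep\log f^\ep\le N\log(1/\ep)$, Lemma \ref{lem:comm} gives
\begin{equation}\label{eq:D}
\frac1T\int_s^{s+T}D\,dt\le C\omega(\ep)+\frac{C\log(2/\ep)}T.
\end{equation}

\emph{Step 2: $D$ controls the weak norm.} We use a Fourier argument in the manner of \cite{GTW}. The increment $\Delta\varphi=\varphi'+\varphi'_*-\varphi-\varphi_*$ is bounded by $C\|\nabla^2\varphi\|_\infty|v-v_*|^2$. Symmetrization and the Cauchy--Schwarz inequality give
\[
\Big|\int b_1(d\theta)\int F\,\E\Delta\varphi\,dx\Big|\le CD^{1/2}\|\nabla^2\varphi\|_\infty.
\]
For $\varphi=v\otimes v$, the mean $\E\Delta\varphi$ is $-\frac{N\sin^2\theta}{2(N-1)}$ times the traceless part of $(v-v_*)^{\otimes2}$. So the covariance of $f^\ep$ is $I+O(d)$, where $d=D^{1/2}+\ep^2$. Hence $w=|\widehat{f^\ep}-\hat M|$ satisfies $w\le Cd|\xi|^2+C|\xi|^3$.

For $\varphi=e^{-iv\cdot\xi}$ we use Bobylev's identity \cite{Bo}, with $\xi^\pm=(\xi\pm|\xi|\sigma)/2$. Since $\hat M(\xi^+)\hat M(\xi^-)=\hat M(\xi)$, it gives
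\[
w(\xi)\le\frac1\ell\int\E\big[w(\xi^+)+w(\xi^-)\big]\,b_1(d\theta)+Cd|\xi|^2.
\]
Here $|\xi^+|=|\xi|\cos\frac\theta2$ and $|\xi^-|=|\xi|\sin\frac\theta2$. Iterating $n$ times gives $w\le C(n+1)d|\xi|^2+Cq^n|\xi|^3$ with a fixed $q<1$. Taking $n$ of order $d^{-1/2}$, we get $[g]\le C(D^{1/4}+\ep)$. We conclude from \eqref{eq:D}, choosing first $\ep$ and then $T$.
\end{proof}

\subsection{The flow of grazing collisions}
Let $Q^n$ have kernel $\Phi_n\,b_2\mathbf 1_{\theta>1/n}$. Given a solution $f$ and $s\ge1$, let $f^n\ge0$ solve the linear equation with bounded rates
\begin{equation}\label{eq:fn}
\partial_tf^n=Q^n(f,f^n)-\ell\,(\Phi_n*f)f^n+Q_1^+(f,f),\qquad f^n_s=f_s.
\end{equation}
By \eqref{eq:pov1} and $\gamma\le2$, for even $k\ge4$ and any measure $h\ge0$,
\begin{equation}\label{eq:lyap}
\big\la Q^n(f,h),\la v\ra^k\big\ra\le C_k\eta\,\|h\|_k.
\end{equation}

\begin{proposition}\label{prop:approx}
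For every $t\ge s$, $f^n_t$ converges weakly to $f_t$.
\end{proposition}

\begin{proof}
By \eqref{eq:lyap}, the moments of $f^n$ are bounded locally in time, uniformly in $n$. So $(f^n)$ is tight and weakly equicontinuous. Any limit $\bar f$ solves, as does $f$,
\[
\partial_t\bar f=Q_2(f,\bar f)-V\bar f+Q_1^+(f,f),\qquad V=\ell\,\nu[f].
\]
Put $h=f+\bar f$ and $z=f-\bar f=\varsigma h$, so that $|\varsigma|\le1$. With $\psi=z^\ep/h^\ep\in[-1,1]$,
\[
\frac d{dt}\int\frac{(z^\ep)^2}{h^\ep}=\int\big(2\psi\,\partial_tz^\ep-\psi^2\,\partial_th^\ep\big).
\]
The source contributes a nonpositive term. The terms in $V$ contribute $-\int V\psi^2h^\ep+O(\ep^{\min(\gamma,1)})$. By \eqref{eq:sym} for $b_2$, the grazing collisions contribute
\[
\frac12\oint\int\Phi_y(G-G')(\psi'-\psi)(2\varsigma-\psi-\psi')\,(h\otimes f)(dy),
\]
where $\psi=\psi(v)$, $\psi'=\psi(v')$, and $\varsigma$ is evaluated at the first component of $y$. The definition of $\psi$ gives
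\[
\int(G-G')(2\varsigma-\psi-\psi')\,(h\otimes f)(dy)=-(\psi'-\psi)\int(G+G')\,(h\otimes f)(dy).
\]
So the integrand may be replaced by
\[
(\Phi_y-\Phi_x)(G-G')(\psi'-\psi)(2\varsigma-\psi-\psi')-\Phi_x(G+G')(\psi'-\psi)^2\le4\Gamma.
\]
Since $z_s=0$, Lemma \ref{lem:comm} shows that $\int(z_t^\ep)^2/h_t^\ep\to0$ as $\ep\to0$. By the Cauchy--Schwarz inequality $\|z_t^\ep\|_0\to0$, and hence $z_t=0$.
\end{proof}

\begin{lemma}\label{lem:kato}
Suppose that, for every $j$, $\phi_t$ is locally bounded in $W^{2,1}_j$ and $\partial_t\phi_t$ is locally bounded in $L^1(\la v\ra^j)$. Let $z=f-\phi$, and define $\Sigma$ by $\partial_tz=Q_2(f,z)-\ell\,\nu[f]z+\Sigma$. For $k=0$ or $k\ge4$ even,
\[
\frac d{dt}\|z\|_k\le-\ell\int\nu[f]\la v\ra^k\,d|z|+C_k\eta\|z\|_k+\|\Sigma\|_k,\qquad\text{with }C_0=0.
\]
\end{lemma}

\begin{proof}
The measure $z^n=f^n-\phi$ satisfies
\[
\partial_tz^n=Q^n(f,z^n)-\ell(\Phi_n*f)z^n+\Sigma+r_n.
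\]
By Lemma \ref{lem:bil} and dominated convergence, $\int\|r_n\|_k\,dt\to0$ on bounded intervals. This equation has bounded rates and a positive evolution operator, so \eqref{eq:lyap} gives the inequality for $z^n$, with $\Phi_n*f$ in place of $\nu[f]$ and with the extra term $\|r_n\|_k$. Multiply by $e^{-C_k\eta t}$, integrate from $s$, and let $n\to\infty$, using Proposition \ref{prop:approx} and lower semicontinuity. Since $s$ is arbitrary, the claim follows.
\end{proof}

\section{Approach to equilibrium in the large}\label{s:large}

In this section $\theta_0$ is fixed.

\subsection{Creation of a regular part}
Let $V_n=\Lambda_0\min(\la v\ra,n)^\gamma$, and let $U_n(r,t)$ be the evolution operator of $\partial_th=Q^n(f,h)-V_nh$.

\begin{lemma}\label{lem:neg}
For a large constant $\Lambda_0$, we have $V_n\ge\ell\,\Phi_n*f$, and $U_n(r,t)$ is a contraction of $H^{-a}$ for $0\le a\le1$.
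\end{lemma}

\begin{proof}
The first claim follows from $\Phi_n*f\le C\min(\la v\ra,n)^\gamma$. For the second, by duality and interpolation, it suffices to show that the adjoint generator is dissipative on $L^2$ and on $H^1$. It is bounded on both spaces. It equals $-V_n$ plus an integral, over $\theta$ and against $f(dw)$, of translates of
\[
T\varphi=\Phi_n(S\varphi-\varphi),\qquad S\varphi(u)=(\A\varphi)(\kappa u),\qquad\A=\A_{\theta/2}.
\]
Let $\|\cdot\|_*$ be the norm of $L^2(\Phi_n)$. Since $\Phi_n(u/\kappa)\le\kappa^{-\gamma}\Phi_n(u)$,
\[
\|S\varphi\|_*\le(1+C\theta^2)\|\varphi\|_*,\qquad\|\nabla S\varphi\|_*\le(1+C\theta^2)\|\nabla\varphi\|_*.
\]
This is the estimate behind the cancellation lemma of \cite{ADVW}. It controls all of $\la T\varphi,\varphi\ra_{H^1}$ except
\[
\int\partial_r\Phi_n\,\partial_r\varphi\,(S\varphi-\A\varphi)+\int\partial_r\Phi_n\,\partial_r\varphi\,(\A\varphi-\varphi).
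\]
The first integral is at most $C\theta^2\|\nabla\varphi\|_*^2$, because $|\partial_r\Phi_n|\le\gamma\Phi_n/r$ and $|S\varphi-\A\varphi|(u)\le r\int_\kappa^1|\partial_r\A\varphi(su)|\,ds$. For the second, put $e(r)=\int_{\mathbb S^{N-1}}(\varphi\,(1-\A)\varphi)(r\omega)\,d\omega$. By \eqref{eq:Pl}, $0\le e(r)\le C\theta^2r^2\int|\nabla\varphi(r\omega)|^2d\omega$. By the symmetry of $\A$, the integral equals
\[
-\frac\gamma2\int_0^nr^{\gamma+N-2}e'(r)\,dr\le C\int_0^nr^{\gamma+N-3}e(r)\,dr\le C\theta^2\|\nabla\varphi\|_*^2.
\]
Thus the collisions contribute at most $C\int(\Phi_n*f)(\varphi^2+|\nabla\varphi|^2)$. Since $|\nabla V_n|\le V_n$, the term $-V_n$ contributes at most $-\frac12\int V_n(\varphi^2+|\nabla\varphi|^2)$, which dominates for large $\Lambda_0$. The $L^2$ estimate is the same without gradients.
\end{proof}

\begin{proposition}\label{prop:seed}
There is $c>0$ such that $\int f_t\wedge M\ge c$ for all $t\ge4$.
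\end{proposition}

\begin{proof}
Suppose that, for $t\ge t_1\ge1$, we have measures $0\le h_t\le f_t$, measurable in $t$, with a fixed positive mass. Then $\iint\Phi\,f h\ge c$ by Lemma \ref{lem:mom}. By the moment bounds we can choose a smooth $0\le\tilde\Phi\le\Phi$ with $\iint\tilde\Phi\,fh\ge c/2$. Let $S_t$ be the gain term of $(f_t,h_t)$ for the kernel with kinetic part $\tilde\Phi$ and angular density $\min(b_1(d\theta)/d\theta,1)$. It has mass at least some $c'>0$, and
\[
S_t\le Q_1^+(f_t,f_t),\qquad S_t\le\tilde Q^+(f_t,h_t)\ \text{ for a fixed smooth kernel}.
\]
Negative Sobolev norms are monotone on nonnegative measures, because Bessel kernels are positive. So Lemma \ref{lem:radon} bounds $S_t$ in $H^{-a'}$. Here $a'=3/4$ in general, and $a'=a-1/2$ if $h_t$ is bounded in $H^{-a}$ with $1/2\le a\le1$.

For $0<\tau_0\le1$, comparison with \eqref{eq:fn} gives
\[
f_t^n\ge\int_{t-\tau_0}^tU_n(r,t)S_r\,dr.
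\]
The right side is bounded in $H^{-a'}$ by Lemma \ref{lem:neg}. By \eqref{eq:lyap}, $\|U_n(r,t)S_r\|_4\le C$, so $U_n(r,t)S_r$ loses mass at a bounded rate. For a small fixed $\tau_0$, the right side therefore has mass at least $c'\tau_0/2$. Let $n\to\infty$ and use Proposition \ref{prop:approx}. For $t\ge t_1+1$ we obtain a measure below $f_t$, of mass $c'\tau_0/2$ and bounded in $H^{-a'}$. Among such measures we select the one of least norm. It is unique by strict convexity, and hence measurable in $t$.

Start from $h=f$ and apply this three times. We get $a'=3/4$, then $a'=1/4$, and then, taking $a=1/2$, $a'=0$. So for $t\ge4$ there is $h\le f_t$ with fixed mass, bounded energy and bounded $L^2$ norm. For large constants $R,K\ge1$, the function $\min(h,K)\mathbf 1_{|v|\le R}$ keeps half of that mass. A fixed multiple of it lies below $f_t\wedge M$.
\end{proof}

\subsection{From weak to strong convergence}

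\begin{proposition}\label{prop:enter}
For every $k$ and $\ep>0$ there is $T$ such that every interval $[s,s+T]$, $s\ge1$, contains a time $t$ with $\|g_t\|_k\le\ep$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:kato} with $\phi=M$ and weight $1$. Then $\Sigma=Q_1^+(f,g)+Q(g,M)$. Let $t\ge4$ and $h=f\wedge M$. Since $f-h\ge0$,
\[
\|Q_1^+(f-h,g)\|_0\le\ell\int(\nu[f]-\nu[h])\,d|g|.
\]
Also $\nu[h]\ge c$, because $h\le1$ and its mass is bounded below. Lemma \ref{lem:cpt} now gives
\[
\frac d{dt}\|g\|_0\le-c\|g\|_0+\delta+C_\delta[g].
\]
Average over a long interval and use Proposition \ref{prop:weak}. The mean of $\|g\|_0$ is then as small as we wish, and \eqref{eq:interp} concludes the proof.
\end{proof}

\section{Properties of the linearized operator}\label{s:lin}

For a polynomial $h$ put $H=h+h_*$ and $\mathsf C=\int(1-\E)\,b(d\theta)$. On spherical harmonics of degree $l$ in $v-v_*$, the operator $\mathsf C$ is multiplication by $\mu_l=\int(1-P_l(\cos\theta))\,b(d\theta)$, and $0\le\mu_l\le Cl(l+N-2)$. Hence $W=\mathsf C^{1/2}H$ is a polynomial, and
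\begin{equation}\label{eq:W}
2\cE(h)=\|W\|_*^2,
\end{equation}
where $\|\cdot\|_*$ now denotes the norm of $L^2(\Phi MM_*)$.

\subsection{Position of the spectral gap}

\begin{lemma}\label{lem:gap}
We have $0<\lambda\le\nu_0$ and $\lambda<\infty$. If $\lambda=\nu_0$, then $b((0,r))\le Cr^2$ for all $r>0$. Under cutoff,
\begin{equation}\label{eq:test}
\frac\lambda{\nu_0}\le2^{\gamma/2-1}\,\frac{(N+\gamma)(N+\gamma+2)}{N(N+2)}\;\frac1{|b|}\int\sin^2\theta\,b(d\theta).
\end{equation}
In particular $\lambda<\nu_0$ if $\gamma\le1$ and the unfolded function $b$ is convex.
\end{lemma}

\begin{proof}
Each $\mu_l$ with $l\ge1$ is positive, and $\int P_l(\cos\theta)\,b_1(d\theta)\to0$ as $l\to\infty$. So $\inf_{l\ge1}\mu_l>0$. By \eqref{eq:W}, $\cE$ dominates a multiple of the form with constant $b$, whose gap is positive and explicitly bounded below \cite{BM}. The gap is finite because $\cE$ is finite on polynomials.

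Assume cutoff. Let $h\ge0$ be a fixed smooth bump rescaled to the ball of radius $r\le1/2$ and normalized in $L^2(M)$. Then $\|\Pi h\|^2_{L^2(M)}\le Cr^N$, and
\[
\cE(h)=|b|\int\nu[M]h^2M+|b|\iint\Phi MM_*hh_*-\int b(d\theta)\iint\Phi MM_*\,h\,\E(h'+h'_*).
\]
The first two terms add up to at most $\nu_0+Cr^2$. In the last one, keep only $\theta<cr$ and $1\le|v_*|\le2$, so that $|v'-v|\le2cr$. We get
\[
\lambda(1-Cr^N)\le\nu_0+Cr^2-c\,b((0,cr)).
\]
This proves $\lambda\le\nu_0$ and the second claim.

For \eqref{eq:test} take $h=|v|^4-2(N+2)|v|^2+N(N+2)$, which is orthogonal to $N(L)$. For $\Phi=1$ its Rayleigh quotient is $\frac12\int\sin^2\theta\,b(d\theta)$. Its increment $\Delta h$ is homogeneous of degree $2$ in $v-v_*$. So the factor $\Phi$ multiplies the quotient by the ratio of the Gaussian moments of $|v-v_*|$ of orders $4+\gamma$ and $4$, which gives \eqref{eq:test}. If $b$ is convex, the folded function is nonincreasing in $\theta$, so the mean of $\sin^2\theta$ is at most $(N-1)/N$. It remains to note that $(N-1)(N+1)(N+3)<\sqrt2\,N^2(N+2)$.
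\end{proof}

\subsection{Decay of two derivatives}
Let $\cN=-\Delta+v\cdot\nabla$, so that $\|\cN h\|^2=\|\nabla^2h\|^2+\|\nabla h\|^2$ in $L^2(M)$.

\begin{proposition}\label{prop:H2}
We have $\|e^{tL}(1-\Pi)h\|_{H^2(M)}\le Ce^{-3\lambda t/4}\|h\|_{H^2(M)}$.
\end{proposition}

\begin{proof}
We claim that, for polynomials $h\perp N(L)$,
\begin{equation}\label{eq:boch}
\cE(h,\cN^2h)\ge\tfrac34\cE(\cN h)-C_1\cE(h).
\end{equation}
The operator $\cN$ preserves $N(L)^\perp$ and the polynomials of degree at most $n$. Along the Galerkin approximation of $\partial_th=Lh$ in these spaces, \eqref{eq:boch} shows that $Y=\|\cN h\|^2+4C_1\|h\|^2$ satisfies
\[
\tfrac12Y'\le-\tfrac34\big(\cE(\cN h)+4C_1\cE(h)\big)\le-\tfrac34\lambda Y.
\]
Polynomials are a form core, so the proposition follows as $n\to\infty$.

To prove \eqref{eq:boch}, use the coordinates $V=(v+v_*)/\sqrt2$ and $U=(v-v_*)/\sqrt2$, with $r=|U|$. Denote also by $\cN$ the Ornstein--Uhlenbeck operator on $\R^{2N}$. It commutes with $\mathsf C$, so $\cN W$ is the polynomial associated with $\cN h$. Since $H$ is even in $U$ and $\mu_0=0$, $W$ vanishes to second order at $U=0$. This justifies the integrations by parts below. We have
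\[
\cN(\Phi W)=\Phi\,\cN W+W\cN\Phi-2\gamma\Phi\,\partial_rW/r,\qquad|\cN\Phi|\le C\Phi(1+r^{-2}).
\]
Therefore
\begin{equation}\label{eq:J}
2\cE(h,\cN^2h)\ge\|\cN W\|_*^2-CJ\|\cN W\|_*,\qquad J^2=\|W\|_*^2+\|W/r^2\|_*^2+\|\partial_rW/r\|_*^2.
\end{equation}

Consider first the region $r\le\rho\le1$. On each sphere, the bound on $\mu_l$ gives
\[
\int W^2\le Cr^2\int|\nabla_UH|^2,\qquad\int|\partial_rW|^2\le C\int\big(r^2|\nabla_U^2H|^2+|\nabla_UH|^2\big).
\]
Since $H$ is even in $U$, $|\nabla_UH|\le r\int_0^1|\nabla^2_UH(V,sU)|\,ds$. For $|U|\le1$ we have $|V|^2\ge|V\pm U|^2/2-1$, and hence
\[
\int|\nabla_U^2H(V,U)|^2e^{-|V|^2/2}\,dV\le C\|\nabla^2h\|^2_{L^2(M)}\le\frac C\lambda\,\cE(\cN h).
\]
So this region contributes at most $C\rho^N\|\cN W\|_*^2$ to $J^2$.

The region $r\ge\rho$ contributes at most $C_\rho(\|W\|_*^2+\|\nabla W\|_*^2)$, and
\[
\|\nabla W\|_*^2=\la W,\cN W\ra_*-\frac12\iint MM_*W^2\,\cN\Phi\le\|W\|_*\big(\|\cN W\|_*+CJ\big).
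\]
Taking $\rho$ small and using Young's inequality, we get $J\le\ep\|\cN W\|_*+C_\ep\|W\|_*$ for any $\ep>0$. With \eqref{eq:J} and \eqref{eq:W}, this proves \eqref{eq:boch}.
\end{proof}

\subsection{Splitting in the space of measures}
Put $Kz=Q_1^+(M,z)+Q_1(z,M)$. The function $\nu[M]$ is comparable to $\la v\ra^\gamma$ and is minimal at $0$.

\begin{lemma}\label{lem:split}
Let $k\ge4$ be even, $0<\Lambda\le2\lambda$ and $0<\delta\le1$. Suppose $\ell\,\nu[M](0)\ge\Lambda+\delta$. There is a linear operator $A$ such that $\|M^{-1}Az\|_{H^2(M)}\le C_A\|z\|_0$ and
\begin{equation}\label{eq:split}
\|(K-A)z\|_k\le\int(\ell\,\nu[M]-\Lambda)\la v\ra^k\,d|z|-c_1\delta\|z\|_{k+\gamma}.
\end{equation}
The constant $c_1>0$ does not depend on $\theta_0,\Lambda,\delta$. Under cutoff, $C_A\le C(\theta_0\delta)^{-C}$.
\end{lemma}

\begin{proof}
It suffices to consider $z=\delta_w$. By \eqref{eq:pov2} and $\int\theta^2b_1(d\theta)\ge\frac12\int\theta^2b(d\theta)$,
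\[
\|K\delta_w\|_k\le\big(\ell\,\nu[M](w)-c\la w\ra^\gamma+C\ell\la w\ra^{\gamma-2}\big)\la w\ra^k.
\]
So \eqref{eq:split} holds with $A\delta_w=0$ for $|w|>R$, where $R$ depends on $\theta_0$ only through an upper bound on $\ell$.

For $|w|\le R$ let $A\delta_w=\tilde K\delta_w$. Here $\tilde K$ is $K$ with $\Phi$ replaced by a smooth truncation $\tilde\Phi$, equal to $\Phi$ on $2\rho\le|u|\le R'$ and supported in $\rho\le|u|\le2R'$. Then
\[
\|(K-A)\delta_w\|_k\le C\ell R^{k+2}\big(\rho^N+e^{-(R'-R)^2/4}\big),\qquad\ell\,\nu[M](w)-\Lambda\ge\delta\,\frac{\nu[M](w)}{\nu[M](0)}\ge c\delta\la w\ra^\gamma.
\]
We choose $\rho$ and $R'$ so that the first quantity is at most $c\delta/2$. This gives \eqref{eq:split}.

The function $A\delta_w$ is supported in $|v|\le R+2R'$. By \eqref{eq:carl}, and since $\A_\alpha$ is a contraction of $H^2$, its $H^2$ norm is at most $C\ell\,(R'/\theta_0\rho)^C$. Thus $C_A\le C\ell\,(\theta_0\rho)^{-C}e^{C(R+R')^2}$. Under cutoff, $\ell$ and $R$ are bounded, $\rho$ can be taken of order $\delta^{1/N}$, and $R'^2$ of order $\log(2/\delta)$.
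\end{proof}

\section{Trend to equilibrium}\label{s:trend}

\subsection{Decay near equilibrium}

\begin{proposition}\label{prop:loc}
Let $k\ge4$ be even, $\lambda/2\le\mu\le\lambda$ and $\mu<\nu_0$. There is $C_\mu\ge2$ such that, if $s\ge1$ and $\|g_s\|_k\le1/C_\mu$, then
\[
\|g_t\|_k\le C_\mu e^{-\mu(t-s)}\|g_s\|_k,\qquad t\ge s.
\]
If $\lambda=\nu_0$, one can take $C_\mu\le C(\lambda-\mu)^{-C}$.
\end{proposition}

\begin{proof}
Put
\[
\Lambda=\min\Big\{\frac{\mu+\nu_0}2,\frac{6\mu}5\Big\},\qquad\delta=\min\Big\{1,\frac{\nu_0-\mu}4\Big\}.
\]
Take $\theta_0$ so small that $\ell\,\nu[M](0)\ge\Lambda+\delta$ and that $\eta$ is below a small multiple of $\delta$, fixed below. Let $A$ be given by Lemma \ref{lem:split}, with $C_A\ge1$. Shift time so that $s=0$.

By Proposition \ref{prop:H2} and Picard iteration, the linear problem
\[
\partial_th=Lh+M^{-1}Az,\qquad z=g-Mh,\qquad h_0=0,
\]
has a mild solution that is locally bounded in $H^2(M)$. For every $j$ we have $\|Mh\|_{W^{2,1}_j}\le C_j\|h\|_{H^2(M)}$. So, by Lemma \ref{lem:bil}, $\phi=M+Mh$ is admissible in Lemma \ref{lem:kato}. Subtracting the equations gives $\partial_tz=Q(f,z)+Q(z,M)-Az+Q(g,Mh)$, that is,
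\[
\Sigma=(K-A)z+Q_1^+(g,z)+Q_2(z,M)+Q(g,Mh).
\]
Lemma \ref{lem:bil} and the trivial bound on the gain term give
\begin{gather*}
\|Q_1^+(g,z)\|_k+\ell\int|\nu[g]|\la v\ra^k\,d|z|\le C\ell\|g\|_{k+\gamma}\|z\|_{k+\gamma},\qquad\|Q_2(z,M)\|_k\le C\eta\|z\|_{k+\gamma},\\
\|Q(g,Mh)\|_k\le C\big(\|z\|_{k+\gamma}+\|h\|_{H^2(M)}\big)\|h\|_{H^2(M)}.
\end{gather*}
By Lemma \ref{lem:kato} and \eqref{eq:split}, $X=\|z\|_k$ satisfies
\begin{equation}\label{eq:X}
X'\le-\Lambda X-\big(c_1\delta-C\eta-C\ell\|g\|_{k+\gamma}-C\|h\|_{H^2(M)}\big)\|z\|_{k+\gamma}+C\|h\|^2_{H^2(M)}.
\end{equation}
The constant $C$ does not depend on $\theta_0$, and we require $C\eta\le c_1\delta/2$.

Let $\ep>\|g_0\|_k$, and suppose that $X(t)\le2\ep e^{-\Lambda t}$ on $[0,T]$. Since $g$ has no mass, momentum or energy, $\|\Pi h\|_{H^2(M)}\le CX$. For $(1-\Pi)h$ we use Duhamel's formula, once with Proposition \ref{prop:H2} and once with the spectral gap. On $[0,T]$ this gives
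\begin{equation}\label{eq:h}
\|h_t\|_{H^2(M)}\le CC_A\,\ep\,e^{-3\mu t/4},\qquad\|h_t\|_{L^2(M)}\le\frac{CC_A}{\Lambda-\mu}\,\ep\,e^{-\mu t}.
\end{equation}
In particular $\|g\|_{k+\gamma}\le C(C_A\ep)^{1/2}$ by \eqref{eq:interp}. For small $\ep$ the bracket in \eqref{eq:X} is thus nonnegative. Since $\Lambda\le6\mu/5<3\mu/2$, we deduce
\[
X(t)\le\ep e^{-\Lambda t}(1+CC_A^2\ep)\le\tfrac32\ep e^{-\Lambda t}.
\]
By \eqref{eq:X}, $X$ can increase only at a locally bounded rate. The bound on $X$ therefore propagates to all times. The second estimate in \eqref{eq:h} then gives the result, on letting $\ep$ decrease to $\|g_0\|_k$.

If $\lambda=\nu_0$, then $\ell\le|b|<\infty$, and Lemma \ref{lem:gap} allows the choice $\theta_0=c\sqrt\delta$. So $C_A\le C\delta^{-C}$, and all the constants above are polynomial in $1/\delta$.
\end{proof}

\subsection{Proof of the convergence}

\begin{proof}[Proof of Theorem \ref{th:main}]
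Let $\mu$ be as in Proposition \ref{prop:loc}. If $\|g_s\|_k\le1/C_\mu$, that proposition applies from time $s$. Otherwise, by Proposition \ref{prop:enter}, it applies from some time in $[s,s+T]$. Until then $\|g_t\|_k\le C\le CC_\mu\|g_s\|_k$. In both cases
\begin{equation}\label{eq:mu}
\|g_t\|_k\le C'_\mu e^{-\mu(t-s)}\|g_s\|_k.
\end{equation}
If $\lambda<\nu_0$ we take $\mu=\lambda$ and obtain \eqref{eq:main}.

Let $\lambda=\nu_0$. By \eqref{eq:mu} with rate $\lambda/2$, the norm $\|g\|_k$ falls below $1/C_\mu$ within a time $C\log C_\mu$. Hence \eqref{eq:mu} holds with $C'_\mu\le CC_\mu^C\le C(\lambda-\mu)^{-p}$. The choice $\lambda-\mu=\lambda/(2+t-s)$ gives \eqref{eq:main2}.

The last assertion follows from the case $s=1$, $k=4$, since $\|g_t\|_2\le2(N+1)$ for all $t$.
\end{proof}

\subsection{The threshold case}
Let $N=3$, $\gamma=2$ and $|b|=1$. Then $\nu[f]=3+|v|^2$ for every normalized $f$, and $\nu_0=3$. For $h\perp N(L)$, with norms in $L^2(M)$,
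\begin{equation}\label{eq:K}
\cE(h)=3\|h\|^2+\|vh\|^2-\int\cK_\theta(h)\,b(d\theta),\qquad\cK_\theta(h)=\iint|v-v_*|^2MM_*\,h\,\E(h'+h'_*).
\end{equation}

\begin{lemma}\label{lem:right}
For $\theta$ close to $\pi/2$ and every polynomial $h\perp N(L)$, we have $\cK_\theta(h)\le\frac9{10}\|vh\|^2$.
\end{lemma}

\begin{proof}
Use the orthonormal basis of positive multiples of $L_n^{(l+1/2)}(|v|^2/2)\,|v|^lY_{lm}$, where $L_n^{(\alpha)}$ are the Laguerre polynomials. By rotation invariance we may fix $(l,m)$. Let $h_n$ be the coefficients of $h$, and put
\[
d=2n+l,\qquad a_n=\sqrt{2n+2l+3},\qquad D_n=a_nh_n-\sqrt{2n+2}\,h_{n+1}.
\]
The Laguerre recurrence gives $\|vh\|^2=\sum D_n^2$. Each basis vector $e$ has $\int|v|^{-2}e^2M=1/(2l+1)$, so
\begin{equation}\label{eq:hn}
h_n^2\le\|vh\|^2/(2l+1).
\end{equation}

Write $\widehat{Mh}=\hat M\Psi$. The basis vectors correspond to multiples of $\Psi=|\xi|^dY_{lm}$. Multiplication by $|v|^2$ becomes $-\Delta+2\xi\cdot\nabla+3-|\xi|^2$. By Bobylev's identity, $h\mapsto M^{-1}Q_\theta^+(M,Mh)$ becomes
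\[
\Psi\mapsto\E\big[-\Delta\Psi+2(\xi^+-\xi^-)\cdot\nabla\Psi+(6-|\xi|^2)\Psi\big](\xi^+).
\]
With $x=\cos(\theta/2)$, and for $\Psi=|\xi|^dY_{lm}$,
\[
\E\Psi(\xi^+)=x^dP_l(x)\Psi,\qquad\E\,\xi^-\!\cdot\nabla\Psi(\xi^+)=x^{d-1}(1-x^2)P_l'(x)\Psi.
\]
So the matrix of this symmetric operator is tridiagonal, and its $(n,n+1)$ entry is $x^dP_l(x)$ times that of $|v|^2$. Its quadratic form is
\begin{equation}\label{eq:form}
\sum_n2x^d\Big[P_l(x)\,a_nh_nD_n-\Big(lP_l(x)+\frac{1-x^2}xP_l'(x)\Big)h_n^2\Big].
\end{equation}
The form $\cK_\theta$ is the sum of \eqref{eq:form} for $\theta$ and for $\pi-\theta$. Near $\theta=\pi/2$ the coefficients and their derivatives decay exponentially in $d$. By \eqref{eq:hn}, $|\cK_\theta-\cK_{\pi/2}|\le C|\theta-\pi/2|\,\|vh\|^2$. It thus suffices to prove $\cK_{\pi/2}\le\frac78\|vh\|^2$.

For $x=2^{-1/2}$ we have
\[
\cK_{\pi/2}=\sum_n2^{-n}(\alpha_la_nh_nD_n-\beta_lh_n^2),\qquad\alpha_l=4x^lP_l(x),\qquad\beta_l=4x^l\big(lP_l(x)+xP_l'(x)\big),
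\]
with the values
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
l&0&1&2&3&4&5&6&7\\\hline
\alpha_l&4&2&\frac12&-\frac14&-\frac{13}{32}&-\frac{17}{64}&-\frac{19}{256}&\frac{23}{512}\\
\beta_l&0&4&4&\frac32&-1&-\frac{65}{32}&-\frac{51}{32}&-\frac{133}{256}
\end{array}
\]

If $l=0$, then $h_0=h_1=0$. Put $y_n=a_nh_n$. For $n\ge2$ we have $(y_n-D_n)^2\ge y_{n+1}^2/2$. Hence
\[
\cK_{\pi/2}=\sum_{n\ge2}2^{1-n}\big(y_n^2+D_n^2-(y_n-D_n)^2\big)\le\tfrac12y_2^2+\tfrac12\sum_{n\ge2}D_n^2,
\]
and $\frac12y_2^2=\frac78D_1^2$.

If $l=1$, then $h_0=0$. The term of index $n\ge1$ is at most $2^{-n-2}(2n+5)D_n^2\le\frac78D_n^2$.

If $l\ge2$, then $\sum4^{-n}a_n^2=\frac83l+\frac{44}9\le\frac94(2l+1)$. By \eqref{eq:hn} and the Cauchy--Schwarz inequality,
\[
\cK_{\pi/2}\le\Big(\frac32|\alpha_l|+\frac{2\max(-\beta_l,0)}{2l+1}\Big)\|vh\|^2.
\]
For $l\le7$ the table shows that the factor is less than $7/8$. For $l\ge8$, Bernstein's inequality gives $|xP_l'(x)|\le l$, so the factor is at most $14\cdot2^{-l/2}\le7/8$.
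\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Let $b=(1-\ep)b_*+\ep b_c$. Here $b_*$ is bounded and supported where Lemma \ref{lem:right} holds, $b_c$ is constant, and both have mass one. By \eqref{eq:carl}, the operator $K^+=Q^+(M,\cdot)+Q^+(\cdot,M)$ has kernel
\[
k(v,w)=\frac1{|v-w|}\int_{v+(v-w)^\perp}|v_*-w|\,\check b\,M(v_*)\,dv_*,
\]
where $\check b$ is a fixed multiple of the unfolded even kernel, evaluated at the angle with $\sin(\theta/2)=|v-w|/|v_*-w|$. On the support of $b_*$, $|v_*-w|$ is comparable to $|v-w|$. Hence, for $|v|\le1$,
\begin{equation}\label{eq:k}
\frac{c\ep}{|v-w|}\le k(v,w)\le\frac{C_0\ep}{|v-w|}+C,
\end{equation}
with $C_0$ absolute.

\emph{The gap.} The form $\cK_c=\int\cK_\theta\,b_c(d\theta)$ is nonnegative, since the mean over the sphere is an orthogonal projection. For $h$ supported in $|v|\ge1$ it is at most $C\int\nu[M]h^2M\le C\|vh\|^2$. For $h$ supported in $|v|\le1$ it is at most
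\[
C\iint\frac{|h(v)||h(w)|}{|v-w|}\,dv\,dw\le C\|vh\|^2,
\]
by Hardy's inequality in the Fourier variable. Thus $\cK_c(h)\le C\|vh\|^2$ for all $h$. For small $\ep$, \eqref{eq:K} and Lemma \ref{lem:right} give $\cE(h)\ge3\|h\|^2$ on $N(L)^\perp$. So $\lambda=\nu_0=3$.

\emph{The solution.} Let $f_0$ be the sum of $a\delta_0$, $a>0$, and a bounded density. In the rest of this proof, constants may depend on $f_0$. We have
\[
\partial_tg=-(3+|v|^2)g+K^+g+Q^+(g,g).
\]
Suppose that $\|g_t\|_0\le Ce^{-3t}$. For $0<z<1$, the measures $U=z\int_0^\infty e^{(3-z)t}g_t\,dt$ are then bounded in total variation. Put $\omega=(z+|v|^2)^{-1/4}$. On the unit ball $B_1$,
\[
U=a\delta_0+\omega^4(K^+U+zF),\qquad F=g_0-a\delta_0+\int_0^\infty e^{(3-z)t}Q^+(g_t,g_t)\,dt.
\]
Since $b$ is bounded, $|Q^+(g,g)|(B_r)\le Cr^2\|g\|_0^2$. So $|F|(B_r)\le Cr^2$ for $r\le1$, and $z\int_{B_1}\omega^5\,d|F|\le C$. In particular $U(\{0\})=a$.

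Let $U^-$ be the negative part of $U$. By scaling, $\int\omega(v)^5|v-w|^{-1}dv\le C\omega(w)$ with an absolute constant. Using \eqref{eq:k}, we find
\[
\int_{B_1}\omega\,dU^-\le\int_{B_1}\omega^5K^+U^-\,dv+C\le C_1\ep\int_{B_1}\omega\,dU^-+C,
\]
with $C_1$ absolute. We fix $\ep<1/(2C_1)$. Then $\int_{B_1}\omega^5K^+U^-$ is bounded uniformly in $z$. Since $\omega^4\le2\omega^5$ on $B_1$, it follows that
\[
U(B_1)\ge a\int_{B_1}\omega^4k(v,0)\,dv-C\ge c\log(1/z)-C.
\]
As $z\to0$, this contradicts the boundedness of $U$.
\end{proof}

\section{Lower bound on the rate of convergence}\label{s:low}

We now assume the hypotheses of Theorem \ref{th:low}.

\subsection{Bounded times}
Since $g$ has no mass or energy and $g^-\le M$, we have $\|g\|_2=2\|g^-\|_2\le C\|g\|_0\log(4/\|g\|_0)$. Also $\|\partial_tg\|_0\le C\|g\|_2$ under cutoff. Integrating, we get
\begin{equation}\label{eq:osgood}
\big(\|g_0\|_0/4\big)^{e^{Ct}}\le\|g_t\|_0/4\le\big(\|g_0\|_0/4\big)^{e^{-Ct}},\qquad t\ge0.
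\end{equation}
A lower bound of this type appears in \cite{LM2}.

\subsection{Continuation to complex times}
By \cite[Theorem 1]{ACGM}, conservative $L^1$ solutions satisfy $\int e^{a|v|^\gamma}f_t\le C$ for $t\ge1$, with $a,C>0$ depending only on the kernel, the mass and the energy. The bound passes to weak limits, and so to all solutions.

Let $s=\gamma/4$ and $m=\exp\la v\ra^s$. Let $\mathcal X$ be the space of complex measures with finite norm $\|u\|=\int m\,d|u|$, and put $\nu=|b|\,\nu[M]$. Theorem \ref{th:main} and interpolation give $\|\nu g_t\|\le Ce^{-ct}$ for $t\ge1$. Since $m'\le mm_*$,
\begin{equation}\label{eq:QX}
\|Q(u,\tilde u)\|\le C\big(\|\nu u\|\,\|\tilde u\|+\|u\|\,\|\nu\tilde u\|\big).
\end{equation}
Write $\cL=Q(M,\cdot)+Q(\cdot,M)=K-\nu$, where $K$ now involves all angles. For $j\ge1$ define
\[
S_j=\{z\in\mathbb C:\operatorname{Re}z>2^{-j}|z|\},\qquad\|u\|_{S_j}=\sup_{S_j}\|u(z)\|+\sup_{e^{i\alpha}\in S_j}\int_0^\infty\|\nu u(re^{i\alpha})\|\,dr.
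\]

\begin{lemma}\label{lem:sector}
There are nondecreasing $T_j\ge1$ with $\sum2^{-j}\log T_j<\infty$ such that $t\mapsto g_t$ extends holomorphically to each $T_j+S_j$, with $\|g\|\le1$ there.
\end{lemma}

\begin{proof}
\emph{Step 1: splitting.} Let $\theta_j$ be the largest $\theta\le2^{-j}$ with $b((0,\theta))\le c_02^{-j}$, where $c_0$ is a small constant. The logarithmic moment of $b$ gives $\sum2^{-j}\log(1/\theta_j)<\infty$. Let $R=C_0\theta_j^{-3/s}$ with $C_0$ large, and put
\[
A_ju=\mathbf 1_{|v|\le2R}\,K_{\theta\ge\theta_j}(\mathbf 1_{|v|\le R}\,u).
\]
By \eqref{eq:carl}, $|K_{\theta\ge\theta_j}\delta_w|\le C\theta_j^{-N}\la w\ra^\gamma$. So $\|M^{-1}A_ju\|_{L^2(M)}\le\exp(C\theta_j^{-6/s})\|u\|$.

We claim that
\begin{equation}\label{eq:small}
\|(K-A_j)u\|\le2^{-j-1}\|\nu u\|.
\end{equation}
Take $u=\delta_w$, and measure each error relative to $\nu(w)m(w)$.
\begin{itemize}
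\item The angles $\theta<\theta_j$ contribute at most $Cc_02^{-j}$.
\item If $|w|>R$ and $\theta\ge\theta_j$, both outgoing speeds are at most $\cos(\theta_j/2)|w|+2|v_*|$. The contribution is at most $C\exp(-c\theta_j^2R^s)$.
\item If $|w|\le R$, an outgoing speed above $2R$ forces $|v_*|\ge R$. The contribution is at most $Ce^{-R^2/4}$.
\end{itemize}
This proves \eqref{eq:small}. In particular $K$ has relative bound zero with respect to $\nu$. So $\cL$ generates a semigroup on $\mathcal X$ that is holomorphic in $\operatorname{Re}z>0$. On $ML^2(M)$ it agrees with the semigroup of $L$.

\emph{Step 2: linear estimate.} Let $u_0$ have no mass, momentum or energy. Fix a ray $z=re^{i\alpha}$ in $S_j$, and put $u^1=e^{z(\cL-A_j)}u_0$. We have $\int_0^\infty\nu|e^{-z\nu}|\,dr\le2^j$. So Duhamel's formula and \eqref{eq:small} give
\[
\|u^1\|\le2\|u_0\|,\qquad\int_0^\infty\|\nu u^1\|\,dr\le2^{j+1}\|u_0\|.
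\]
The difference $e^{z\cL}u_0-u^1$ equals $Mh$, where $h(z)=\int_0^ze^{(z-\zeta)L}M^{-1}A_ju^1(\zeta)\,d\zeta$. By conservation, $\|\Pi h\|_{L^2(M)}\le C\|u^1\|$. On $N(L)^\perp$ we have $\|e^{zL}\|\le e^{-\lambda2^{-j}r}$. Since $\|\nu Mh\|\le C\|h\|_{L^2(M)}$, we conclude that
\begin{equation}\label{eq:lin}
\|e^{z\cL}u_0\|_{S_j}\le C_j\|u_0\|,\qquad C_j=\exp(C\theta_j^{-6/s}).
\end{equation}

\emph{Step 3: fixed point.} On holomorphic functions $u:S_j\to\mathcal X$ with finite norm, consider the map
\[
u\mapsto e^{z\cL}g_T+\int_0^ze^{(z-\zeta)\cL}Q(u(\zeta),u(\zeta))\,d\zeta.
\]
The function $\|\nu u\|$ is subharmonic and locally integrable. So $\nu u$ is holomorphic, and the image of $u$ is holomorphic too. By \eqref{eq:QX} and \eqref{eq:lin}, the map is a contraction of the ball of radius $c/C_j$ as soon as $\|g_T\|\le c/(2C_j^2)$. This holds for $T=T_j:=C\theta_j^{-6/s}$ with $C$ large. For that choice, $r\mapsto g_{T+r}$ lies in the corresponding ball on the real axis and solves the same integral equation. It therefore coincides with the fixed point there.
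\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{th:low}]
The sectors $T_j+S_j$ are convex and contain real half-lines. So the extensions agree on overlaps and define a holomorphic function on their union $\Omega$. We map the right half-plane into $\Omega$.

Put $Y_j=2^jT_j$. For $\operatorname{Re}z>0$, the function $I_j(z)=\int_0^{Y_j}\frac z{z+y}\,dy$ satisfies
\[
\operatorname{Re}I_j\ge\tfrac12\min(|z|,Y_j),\qquad|I_j|\le\sqrt2\,(1+|z|)\log(1+Y_j).
\]
Since $\sum2^{-j}\log(1+Y_j)<\infty$, we can choose $j_0$ such that
\[
\Xi(z)=T_*+z+32\sum_{j\ge j_0}2^{-j}I_j(z),\qquad T_*=T_1+2+2Y_{j_0},
\]
satisfies $|\Xi(z)-T_*|\le1+2|z|$. If $|z|<Y_{j_0}$, then $\Xi(z)\in T_1+S_1$. If $Y_j\le|z|<Y_{j+1}$ with $j\ge j_0$, the term of index $j+1$ gives
\[
\operatorname{Re}\Xi-T_j\ge7\cdot2^{-j}|z|,\qquad\text{while}\qquad|\operatorname{Im}\Xi|\le3|z|.
\]
So $\Xi(z)\in T_j+S_j$. Thus $\Xi$ takes values in $\Omega$, and $\Xi(x)\ge x$ for real $x>0$.

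Let $t_*=\Xi(1)$, and choose $|\varphi|\le1$ with $\la g_{t_*},\varphi\ra=\|g_{t_*}\|_0$. The function $\Psi(z)=\la g_{\Xi(z)},\varphi\ra$ is holomorphic and bounded by $1$ in the right half-plane. Fix $t>1$. By Theorem \ref{th:main} and \eqref{eq:interp}, $|\Psi|\le C\|g_t\|_0^{1/2}$ on $[t,\infty)$. In the half-plane slit along $[t,\infty)$, the slit has harmonic measure $\frac2\pi\arcsin(1/t)\ge\frac2{\pi t}$ at the point $1$. The two-constants theorem gives
\[
\|g_{t_*}\|_0\le\big(C\|g_t\|_0^{1/2}\big)^{2/(\pi t)},\qquad\text{that is,}\qquad\|g_t\|_0\ge C^{-2}\|g_{t_*}\|_0^{\pi t}.
\]
The time $t_*$ depends only on the kernel. We apply \eqref{eq:osgood} at time $t_*$, and also for $t\le1$. Since $\|g_0\|_0/4\le1/2$, the constants can be absorbed into the exponent.
\end{proof}

\end{document}
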